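\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\eps}{\epsilon}
\newcommand{\vf}{\varphi}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frgl}{\mathfrak{gl}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\frsp}{\mathfrak{sp}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caX}{\mathcal{X}}
\newcommand{\tL}{\widetilde{\Lambda}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Cycle reversals and blocks]{Cycle reversals and blocks of category $\caO^\frp$}
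\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xiao's theorem on the blocks of the parabolic category $\caO^\frp$ for classical Lie algebras. Highest weights are encoded as orientations of a bipartite graph, and nonzero Jantzen coefficients become reversals of short cycles. The blocks, their number and the factorization into pseudo-indecomposable systems can then be read from the strongly connected components of the graph.
\end{abstract}

\maketitle

%
\section{Introduction}
%

Let $\frg$ be a complex reductive Lie algebra with a parabolic subalgebra $\frp$. The category $\caO^\frp$ of \cite{R} is the direct sum of its subcategories $\caO^\frp_\lambda$ with fixed generalized infinitesimal character. For singular integral $\lambda$ these summands can still be decomposable. One therefore asks for their \emph{blocks}, the classes of simple modules connected by chains of nonsplit extensions.

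In type $A$ there is only one block, by a theorem of Brundan \cite{Br}. Decomposable examples in other types appear in \cite{ES, BN}, and the exceptional types were treated by computer in \cite{P, HXZ}. The classical types were settled by Xiao \cite{X}. His proof, the only one we know, starts from the computation and the duality of Jantzen coefficients in \cite{XZ}. It continues with several inductive constructions of chains of linked weights, normal forms for weights, and a splitting argument in each type. The purpose of this paper is to give a simpler proof.

To state the result, let $\frg$ be $\frgl(n,\bbC)$, $\frso(2n+1,\bbC)$, $\frsp(n,\bbC)$ or $\frso(2n,\bbC)$, of rank $n$, with root system $\Phi$, simple roots $\Delta$ and Weyl group $W$. Let $\frp$ correspond to $I\subset\Delta$. Let $\lambda$ be a dominant integral weight and $J$ the set of simple roots orthogonal to it. Write $L(\mu)$ for the simple module of highest weight $\mu-\rho$. The simple modules of $\caO^\frp_\lambda$ are the $L(w\lambda)$ with $w$ in
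\[
{}^IW^J=\{w\in W\mid \ell(xwy)=\ell(x)+\ell(w)+\ell(y)\ \text{for all}\ x\in W_I,\ y\in W_J\}.
\]
In type $D$, let $\vf$ change the sign of the last coordinate, and put $\overline{{}^IW^J}={}^IW^J\sqcup{}^IW^{\vf(J)}$.

\bigskip
\noindent{\bf Main Theorem} (Xiao \cite{X}; Theorem \ref{main} below). Suppose that ${}^IW^J\neq\emptyset$. There are subalgebras $\frg_1,\ldots,\frg_k$ $(k\geq0)$, with Weyl groups $W_i$ and sets of simple roots $I^i,J^i$ depending only on $I,J$, which have the following properties.
\begin{itemize}
\item[(1)] The system defined by each $(\frg_i,I^i,J^i)$ is pseudo-indecomposable. If $(\Phi,\Phi_I,\Phi_J)$ is an even system of type $D$, then $\overline{{}^IW^J}\simeq\prod_i\overline{{}^{I^i}W_i^{J^i}}$. In all other cases ${}^IW^J\simeq\prod_i{}^{I^i}W_i^{J^i}$.
\item[(2)] Each $L(\mu)\in\caO^\frp_\lambda$ determines a simple module $L(\mu^i)$ in each factor. Two modules $L(\mu)$, $L(\nu)$ share a block exactly when $L(\mu^i)$, $L(\nu^i)$ share a block for every $i$.
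\end{itemize}
\bigskip

The terms \emph{even} and \emph{pseudo-indecomposable} are recalled in \S\ref{cuts}. We also prove the two statements that accompany the theorem in \cite{X}. A pseudo-indecomposable system has one or two blocks, according to an explicit criterion (Proposition \ref{pseudo}), and in general there are $2^p$ blocks with $p\leq k$. The translation of $p$ into partitions \cite[\S8]{X} is not needed and is not discussed.

We describe the blocks first and obtain the factorization afterwards. Each highest weight is an orientation, with prescribed degrees, of one bipartite graph. All these orientations have the same strongly connected components. Certain sets of vertices, which we call \emph{locked}, carry a parity, and these parities are a complete invariant of a block (Theorem \ref{blocks}). The proof consists of a direct evaluation of the Jantzen sum formula and four short lemmas on cycles, which treat all classical types together. Apart from basic facts on $\caO^\frp$, the only result we quote is the sum formula, which holds for every root system.

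Several ideas come from earlier work. The reduction to Jantzen coefficients (Lemma \ref{link}) is due to Xiao, and our graph is another reading of his tables $T(\mu)$. Proposition \ref{moves} corresponds to the list of linked roots that he deduces from \cite{XZ}. We prove both afresh. Shortening a cycle by a chord is the classical argument for Ryser's interchange theorem on $(0,1)$-matrices \cite{Ry}, and Lemma \ref{reach} is a form of the theory of invariant positions of such matrices; see \cite{BR}. Even cycles are the balanced cycles of signed graph theory \cite{Z}. Interchange theorems for a different kind of signed tournament are studied in \cite{KMP}.

Two examples show how the description is used. The notation is that of \S\ref{graph}.

\begin{example}
Take $\frg=\frso(13,\bbC)$ and $\mu=(2,1,0,-1\mid1,0\mid\ )$, as in \cite[Example 1.2]{X}. The bars cut $\mu$ into two segments $s,t$ and an empty tail $\tau$. The table of $\mu$ and its orientation are
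\[
\begin{array}{c|c|c|c|}
 & s & t & \tau\\ \hline
2 & 2 & & \\ \hline
1 & \pm1 & 1 & \\ \hline
0 & 0 & 0 & \\ \hline
\end{array}
\qquad\qquad
\begin{array}{ll}
s\rightleftarrows2, & t\rightleftarrows1,\\
s\rightrightarrows1, & 2\rightrightarrows t,\\
s,t\to0, & 1,2\to\tau.
\end{array}
\]
The nontrivial components are $\{s,2\}$ and $\{t,1\}$. Neither receives an arrow from $0$ or $\tau$, so both are locked. There are four blocks. They are distinguished by the sign of $2$ in $s$ and the sign of $1$ in $t$.
\end{example}

\begin{example}
Delete the zeros, so that $\mu=(2,1,-1\mid1\mid\ )$. The components stay the same, but now both receive an arrow from $0$. For $\frso(9,\bbC)$ neither is locked, and the four simple modules form one block. For $\frso(8,\bbC)$ both are locked. The infinitesimal character fixes the sum of the two parities, so there are two blocks.
\end{example}

Section 2 introduces the graph. Section 3 turns Jantzen coefficients into moves on its orientations, and Section 4 studies these moves. The blocks are determined in Section 5, and the Main Theorem is deduced in Section 6.

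%
\section{Notations and definitions}
%

\subsection{Weights and segments}
Our reference for $\caO^\frp$ is \cite[Chapter 9]{H}. We use the standard coordinates $e_1,\ldots,e_n$ and the standard positive roots $\Phi^+$. All weights are integral. After twisting by a character of $\frg$, we may assume that their entries are real. Let $\Lambda_I^+$ be the set of weights $\mu$ with $\langle\mu,\alpha\rangle>0$ for all $\alpha\in I$. For such $\mu$, let $M_I(\mu)$ be the generalized Verma module with simple quotient $L(\mu)$. The map $w\mapsto w\lambda$ identifies ${}^IW^J$ with
\[
\Lambda=W\lambda\cap\Lambda_I^+,
\]
which we assume to be nonempty. Put $\tL=(W\lambda\cup W\vf\lambda)\cap\Lambda_I^+$ in type $D$, and $\tL=\Lambda$ in the other types. The two sets can differ only in type $D$ when $\lambda$ has no zero entry. In type $D$ we apply the diagram automorphism, if necessary, so that $e_{n-1}+e_n\in I$ only if $e_{n-1}-e_n\in I$.

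The set $I$ cuts $\{1,\ldots,n\}$ into consecutive \emph{segments}. On an \emph{ordinary} segment, $W_I$ acts as the symmetric group. Outside type $A$ there is also a last segment $\tau$, the \emph{tail}, which may be empty. On it $W_I$ acts as the Weyl group of the same type as $\Phi$. In type $D$ a final segment of length one may be read either as the tail or as an ordinary segment followed by an empty tail. Sections 2--5 hold for both readings.

A weight is \emph{$\Phi_I$-regular} if no root of $\Phi_I$ is orthogonal to it. This means that the entries of each ordinary segment are distinct, and that the entries of the tail have distinct absolute values, which in types $B,C$ are nonzero. The $W_I$-orbit of such a weight meets $\Lambda_I^+$ exactly once.

\subsection{The graph}\label{graph}
The \emph{value} of an entry is the entry itself in type $A$, and its absolute value otherwise. We define a bipartite graph $G$ whose vertices are the segments and the values of $\lambda$. Outside type $A$ we always include the two \emph{special} vertices $\tau$ and $0$, even if the tail is empty or $\lambda$ has no zero. All other vertices are \emph{ordinary}.

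The edges are the places that an entry can occupy. In type $A$, one edge joins each segment to each value. In the other types the edges are as follows.
\begin{itemize}
\item An ordinary segment $s$ and an ordinary value $a$ are joined by two \emph{twin} edges. The positive one stands for an entry $a$ in $s$, and the \emph{negative} one for an entry $-a$.
\item One edge joins $0$ to each ordinary segment, and one edge joins $\tau$ to each ordinary value.
\item In type $D$ only, one edge joins $\tau$ to $0$.
\end{itemize}
An edge without a twin counts as positive.

The entries of a $\Phi_I$-regular weight $\mu$ with the same values as $\lambda$ occupy distinct edges. Direct the occupied edges from segment to value, and all other edges from value to segment. This gives an orientation $x_\mu$, whose directed edges we call \emph{arrows}. Let $\caX$ be the set of orientations in which the out-degree of each segment is its length and the in-degree of each value is its multiplicity in $\lambda$. An orientation records the entries of each segment up to order, and forgets their signs in the tail. Hence we have the following.

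\begin{lemma}\label{fibre}
The map $\tL\to\caX$, $\mu\mapsto x_\mu$, is onto. In type $D$ with nonempty tail, the fibre over an orientation with $0\to\tau$ consists of two weights $\mu,\vf\mu$. Every other fibre is a single weight.\qed
\end{lemma}

A vertex $u$ \emph{reaches} $v$ if there is a directed path, possibly of length zero, from $u$ to $v$. A \emph{component} is a class of vertices that reach each other. It is \emph{nontrivial} if it has more than one vertex. A set of vertices is \emph{closed} if no arrow enters it from outside.

\begin{lemma}\label{reach}
The closed sets, the relation of reaching, the components, and the directions of the edges between different components are the same for all $x\in\caX$.
\end{lemma}

\begin{proof}
A set is closed exactly when the sum of its in-degrees equals the number of edges inside it, and this condition does not depend on $x$. A vertex $u$ reaches $v$ exactly when every closed set containing $v$ contains $u$. The rest follows.
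\end{proof}

Thus an element of $\caX$ amounts to an independent choice, on each nontrivial component, of an orientation with prescribed in-degrees.

\subsection{Cycles and locked sets}
Cycles have no repeated vertices, and we regard them as sets of edges. A cycle is \emph{even} or \emph{odd} according to its number of negative edges. It is \emph{good} if it is even or passes through a special vertex. A \emph{digon} is a pair of twins with opposite directions. It corresponds to a nonzero entry of an ordinary segment whose negative is not in that segment. A digon is a directed cycle, but not a good one.

Put $\delta=0$ in types $B,C$ and $\delta=1$ in type $D$. Let $K$ be a digon, or a nontrivial component without special vertices. Write $\iota(K)\in\{0,1,2\}$ for the number of special vertices that send an arrow into $K$. A digon $d$ is \emph{free} if $\iota(d)\not\equiv\delta\pmod2$. If $K$ is a component as above, then each special vertex is adjacent to $K$, and all edges between the two point the same way. So
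\begin{equation}\label{iota}
\iota(d)=\iota(K)\quad\text{for every digon $d$ in $K$.}
\end{equation}

\begin{definition}
In type $A$ there are no \emph{locked sets}. In the other types they are:
\begin{itemize}
\item[(1)] the nontrivial components $K$ without special vertices such that $\iota(K)\equiv\delta\pmod 2$, which we call \emph{locked components};
\item[(2)] in type $D$, the set $R$ of vertices reached from $\tau$, provided that the tail is nonempty and $0\notin R$.
\end{itemize}
For a locked set $V$ and $\mu\in\tL$, let $P_V(\mu)\in\bbZ/2\bbZ$ be the parity of the number of negative entries of $\mu$ whose segment and value both lie in $V$.
\end{definition}

By Lemma \ref{reach}, the locked sets can be found from any one weight. They are pairwise disjoint, because a locked component $K\subset R$ would give $\tau\to K\to0$.

%
\section{Jantzen coefficients and moves}
%

\subsection{The sum formula}
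If $\eta=w\nu$ with $w\in W_I$ and $\nu\in\Lambda_I^+$, put $\theta(\eta)=\det(w)\ch M_I(\nu)$. If $\eta$ is not $\Phi_I$-regular, put $\theta(\eta)=0$. The next result comes from Jantzen's determinant formula \cite[Satz 2]{J}. It is proved in this form, for the radical filtration, in \cite[Theorem 4.8]{HX}.

\begin{theorem}[Sum formula]
For $\mu\in\Lambda_I^+$ there is a finite filtration $M_I(\mu)=M^0\supset M^1\supset\cdots\supset0$ by submodules such that $M^0/M^1\simeq L(\mu)$ and
\begin{equation}\label{sum}
\sum_{i>0}\ch M^i=\sum_{\beta\in\Phi^+\setminus\Phi_I,\ \langle\mu,\beta\rangle>0}\theta(s_\beta\mu).
\end{equation}
\end{theorem}

For distinct $\mu,\nu\in\Lambda_I^+$ put
\[
c(\mu,\nu)=\sum_{(\beta,w)\in\Phi^+\times W_I,\ s_\beta\mu=w\nu}\det(w).
\]
This is symmetric in $\mu,\nu$, since $s_\beta\mu=w\nu$ is equivalent to $(w^{-1}s_\beta w)\nu=w^{-1}\mu$. We call $\mu,\nu$ \emph{linked} if $c(\mu,\nu)\neq0$.

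\begin{lemma}\label{link}
The modules $L(\mu)$ and $L(\nu)$ share a block if and only if $\mu$ and $\nu$ are joined by a chain of linked weights.
\end{lemma}

\begin{proof}
Choose a dominant weight $\xi$ with stabilizer $W_I$, and put $h(\mu)=\langle\mu,\xi\rangle$. If $s_\beta\mu\in W_I\nu$, then $h(\mu)-h(\nu)=\langle\mu,\beta^\vee\rangle\langle\beta,\xi\rangle$. Since $\langle\beta,\xi\rangle>0$ for $\beta\in\Phi^+\setminus\Phi_I$, linked weights have different $h$, and the right side of \eqref{sum} equals
\[
\sum_{h(\nu)<h(\mu)}c(\mu,\nu)\ch M_I(\nu).
\]
Each $M_I(\nu)$ is indecomposable, so it lies in one block, and the $\ch M_I(\nu)$ are linearly independent. The left side of \eqref{sum} lies in the block of $L(\mu)$. Hence linked weights share a block.

Conversely, by \eqref{sum}, a composition factor $L(\eta)\neq L(\mu)$ of $M_I(\mu)$ occurs in some $M_I(\nu)$ with $\nu$ linked to $\mu$ and $h(\nu)<h(\mu)$. By induction on $h$ in the finite set $W\mu$, there is a chain from $\mu$ to $\eta$. Finally, if two simple modules have a nonsplit extension, then the extension or its dual is a quotient of a generalized Verma module.
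\end{proof}

\subsection{The moves}
\begin{prop}\label{moves}
Let $\mu\in\tL$. The orientations $x_\nu$, for $\nu$ linked to $\mu$, are exactly those obtained from $x_\mu$ by reversing one of the following:
\begin{itemize}
\item[(M1)] a good directed $4$-cycle;
\item[(M2)] two digons with exactly one common vertex;
\item[(M3)] a free digon;
\item[(M4)] in type $D$, a digon on vertices $s,a$ with $s\to0\to\tau\to a$.
\end{itemize}
\end{prop}

\begin{proof}
We go through the $\beta\in\Phi^+$ for which $s_\beta\mu$ is $\Phi_I$-regular and not in $W_I\mu$.

First let $\beta=e_i\mp e_j$, where $\mu_i,\mu_j$ lie in different segments $s,t$ and have different values $a,b$. The reflection replaces $(\mu_i,\mu_j)$ by $\pm(\mu_j,\mu_i)$. It vacates edges $sa,tb$ and occupies edges $sb,ta$, and the result is $\Phi_I$-regular exactly when the new edges exist and were vacant. So it reverses a directed cycle $s\to a\to t\to b\to s$. If this cycle has no special vertex, it is even, because the same sign $\pm$ is applied to both entries.

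Conversely, a good directed $4$-cycle determines $i$ and $j$. In type $A$ this determines $\beta$. In the other types, each new edge that has a twin prescribes the sign $\pm$. If both have twins, the two prescriptions agree because the cycle is even. If neither has a twin, then we are in type $D$ and one of $\mu_i,\mu_j$ is a zero in the tail. Both signs are then possible. They replace this zero by opposite nonzero numbers, so they give different $W_I$-orbits. In every case, each $\nu$ obtained comes from a single $\beta$ of this kind. The reflections considered below do not change the values in any segment, so $c(\mu,\nu)=\pm1$. This gives (M1).

In type $A$ there is nothing else. In the other types the remaining roots act as follows.
\begin{itemize}
\item[(a)] In types $B,C$, the root $e_i$ or $2e_i$ negates $\mu_i$.
\item[(b)] For $i,j$ in one ordinary segment, $e_i+e_j$ negates $\mu_i,\mu_j$ and transposes them.
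\item[(c)] If $\mu_i,\mu_j$ lie in different segments and have the same nonzero value, then one of $e_i\pm e_j$ negates both, and the other fixes $\mu$.
\end{itemize}
The result is $\Phi_I$-regular and outside $W_I\mu$ exactly when at least one nonzero entry outside the tail is negated and each such entry corresponds to a digon. If there are two such entries, they determine $\beta$, and we get (M2).

It remains to reverse a single digon $d$, on vertices $s,a$. Let $\mu'$ be $\mu$ with the corresponding entry negated. Put $\eps_0=1$ if $s\to0$, and $\eps_\tau=1$ if $\tau\to a$; otherwise let these numbers be $0$. Then $\iota(d)=1-\eps_0+\eps_\tau$. In types $B,C$ one root of kind (a) gives $\mu'$. There are $\eps_0$ roots of kind (b), giving $\mu'$ with two entries of $s$ transposed. There are $\eps_\tau$ roots of kind (c), giving $\mu'$ with one entry of the tail negated.

In types $B,C$ this last sign change is a reflection in $W_I$. So the coefficient is $\pm(1-\eps_0-\eps_\tau)$, which is nonzero exactly when $\iota(d)$ is odd. In type $D$ with $\tau\to0$, it is effected by an element of $W_I$ of determinant $1$, which also negates the zero in the tail. So the coefficient is $\pm(\eps_\tau-\eps_0)$, which is nonzero exactly when $\iota(d)$ is even. In type $D$ with $0\to\tau$, kinds (b) and (c) give different $W_I$-orbits, and nothing cancels. So there is a link exactly when $\eps_0+\eps_\tau>0$, that is, in cases (M3) and (M4).
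\end{proof}

%
\section{Reversing cycles}
%

For $x,y\in\caX$ write $x\sim y$ if they are joined by a sequence of moves (M1)--(M4). This is an equivalence relation. Write $x^Z$ for $x$ with the edges of $Z$ reversed. If $Z$ is a cycle, then $x^Z\in\caX$ exactly when $Z$ is directed in $x$.

\begin{lemma}\label{cycle}
If $x,y\in\caX$ differ exactly on a good cycle $Z$, then $x\sim y$.
\end{lemma}

\begin{proof}
Use induction on the length of $Z$. Length $4$ is (M1). Otherwise let $v_0,v_1,\ldots$ be the vertices of $Z$ in order. One of the pairs $\{v_0,v_3\}$, $\{v_1,v_4\}$ is different from $\{\tau,0\}$, so it is joined by an edge $f$. This chord cuts $Z$ into two shorter cycles $Z_1,Z_2$, each containing $f$.

We can make both good. This is automatic in type $A$, or if $f$ has a special end. Otherwise $f$ has a twin. Number the cycles so that $Z_1$ has a special vertex if $Z$ has one, and choose between $f$ and its twin so that $Z_2$ is even. If $Z$ has no special vertex, it is even, and then so is $Z_1$.

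One of $Z_1,Z_2$ is directed in $x$, and after it is reversed the other is directed. Reversing both gives $y$.
\end{proof}

\begin{lemma}\label{digons}
For any $x,y\in\caX$ there are $x'\sim x$ and $y'\sim y$ that differ only by the reversal of some digons.
\end{lemma}

\begin{proof}
Let $x(u,v)$ be the number of arrows from $u$ to $v$ in $x$, and put $g(u,v)=x(u,v)-y(u,v)$. If $g=0$ we are done. In general $g(u,v)=-g(v,u)$ and $\sum_vg(u,v)=0$. So if $g\neq0$, there is a cyclic sequence $v_0,v_1,\ldots$ of at least four distinct vertices with all $g(v_i,v_{i+1})>0$. Then $x$ has a directed cycle running forwards through these vertices, and $y$ has one running backwards.

One of these two cycles can be chosen good. This is clear in type $A$, or if some $v_i$ is special. Otherwise
\[
x(v_0,v_1)+y(v_1,v_0)=2+g(v_0,v_1)\geq3,
\]
so in one of the two cycles we may use either twin between $v_0$ and $v_1$, and thus make it even. Reversing this cycle lowers $\sum|g(u,v)|$. Lemma \ref{cycle} and induction finish the proof.
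\end{proof}

\begin{lemma}\label{one}
If a digon $d$ of $x$ does not lie in a locked component, then $x\sim x^d$.
\end{lemma}

\begin{proof}
If the component of $d$ has no special vertex, then $d$ is free by \eqref{iota}. So suppose that it contains a special vertex $z$. Let $u$ be the vertex of $d$ adjacent to $z$, and $u'$ the other one. The edge $uz$ lies on a directed cycle $Z$, which is good.

If $Z$ misses $u'$, then reversing $Z$ changes $\iota(d)$ by one. So $d$ is free in $x$ or in $x^Z$. In the first case we are done, and in the second $x\sim x^Z\sim x^{Z\cup d}\sim x^d$ by Lemma \ref{cycle}.

If $Z$ passes through $u'$, take the arc of $Z$ between $u$ and $u'$ that contains $z$. One arrow of $d$ closes it to a directed cycle $Z'$. Then $x^{Z'}$ differs from each of $x$ and $x^d$ on a cycle through $z$, and Lemma \ref{cycle} applies.
\end{proof}

\begin{lemma}\label{two}
If distinct digons $d_1,d_2$ of $x$ lie in the same locked component, then $x^{d_1}\sim x^{d_2}$ and $x\sim x^{d_1\cup d_2}$.
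\end{lemma}

\begin{proof}
The second assertion is the first one applied to $x^{d_1}$. If $d_1,d_2$ share a vertex, use (M2). If a third digon joins them, use (M2) twice. Otherwise the edges between $d_1$ and $d_2$ form two pairs of twins, and each pair points one way. By symmetry, assume that at least one pair points from $d_1$ to $d_2$.

Let $Q$ be a shortest directed path from $d_2$ to $d_1$, say from $v$ to $u$. Let $u'$ and $v'$ be the other vertices of $d_1$ and $d_2$; they are not on $Q$. If $Q$ has length more than one, both pairs point from $d_1$ to $d_2$. If it has length one, the pair between $u'$ and $v'$ does.

Suppose that $u,v$ lie on opposite sides of the bipartite graph. Close $Q$ by $u\to u'\rightrightarrows v'\to v$, choosing the twin that makes the resulting cycle $Z$ odd. Then $x^Z$ differs from $x^{d_i}$ on the cycle obtained from $Z$ by replacing its edge in $d_i$ by the twin. That cycle is even, so $x^{d_1}\sim x^Z\sim x^{d_2}$ by Lemma \ref{cycle}.

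Suppose that $u,v$ lie on the same side, so that $Q$ has length at least two. Close $Q$ by $u\to u'\rightrightarrows v$ to an odd cycle $Z_1$, and by $u\rightrightarrows v'\to v$ to an odd cycle $Z_2$. As before, $x^{d_i}\sim x^{Z_i}$. Finally, $x^{Z_1}$ and $x^{Z_2}$ differ on a $4$-cycle through $u,u',v,v'$, which is even because $Z_1$ and $Z_2$ are both odd.
\end{proof}

%
\section{Blocks and parities}
%

\begin{theorem}\label{blocks}
Let $\mu,\nu\in\tL$. Then $L(\mu)$ and $L(\nu)$ share a block if and only if $P_V(\mu)=P_V(\nu)$ for every locked set $V$. Every choice of these parities occurs in $\tL$.
\end{theorem}

\begin{proof}
We first show that links preserve the parities. Each move takes place inside one component. Inside a locked component $K$, the move (M3) is excluded by \eqref{iota}, and (M4) is excluded because $K$ has no special vertex. The moves (M1) and (M2) reverse an even number of negative edges of $K$. So $P_K$ is preserved.

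Suppose that $R$ is locked, and let $H$ be the set of positions in the segments of $R$. No arrow leaves $R$. Hence for $i\in H$ the entry $\mu_i$ is nonzero, its value lies in $R$, and every segment outside $R$ contains both $\mu_i$ and $-\mu_i$. So for $j\notin H$, the reflection in $e_i\pm e_j$ either fixes $\mu$ or repeats an entry in the segment of $j$. All other reflections, and the group $W_I$, preserve $\prod_{i\in H}\mu_i$. The sign of this product is $(-1)^{P_R(\mu)}$. By Lemma \ref{link}, all the parities are constant on blocks.

Now let $\mu,\nu$ have the same parities. By Proposition \ref{moves}, any sequence of moves starting at $x_\mu$ lifts to a chain of linked weights starting at $\mu$, and likewise for $\nu$. So by Lemma \ref{digons} we may assume that $x_\mu$ and $x_\nu$ differ only in digons. Each locked component contains an even number of these digons. Reverse those in pairs by Lemma \ref{two}, and the others singly by Lemma \ref{one}. We may thus assume that $x_\mu=x_\nu$.

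If still $\mu\neq\nu$, then by Lemma \ref{fibre} we are in type $D$ with nonempty tail, $0\to\tau$, and $\nu=\vf\mu$. The set $R$ is not locked, since otherwise $P_R(\nu)\neq P_R(\mu)$. So $\tau$ reaches $0$, and the arrow $0\to\tau$ lies on a directed cycle $Z$. There is only one weight over $x_\mu^Z$, and by Lemma \ref{cycle} it shares a block with both $\mu$ and $\nu$.

For the last assertion, take a directed cycle in a locked component $K$. If it is even, consider the twin of one of its edges. Either the two form a digon, or the twin can replace that edge. So $K$ has an odd directed cycle, and reversing it changes $P_K$ and the parity of no other locked component. If $R$ is locked, then $\vf$ changes $P_R$ alone.
\end{proof}

\begin{cor}\label{count}
Let $q$ be the number of locked sets. Then $\caO^\frp_\lambda$ has $2^p$ blocks, where $p=\max\{q-1,0\}$ if $\Phi$ is of type $D$ and $\lambda$ has no zero entry, and $p=q$ otherwise.
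\end{cor}

\begin{proof}
In the second case $\Lambda=\tL$. In the first, $\Lambda$ is cut out of $\tL$ by fixing the parity of the total number of negative entries. No arrow enters $0$, so every nontrivial component outside $R$ has $\iota=1$ and is locked. Also $R$ is locked unless the tail is empty, in which case $R=\{\tau\}$. Hence an entry that does not lie inside a locked set belongs to an ordinary segment and occupies an edge between different components. Such entries are the same for all weights. The total parity is therefore $\sum_VP_V$ plus a constant.
\end{proof}

In type $A$ we have $q=0$, which is Brundan's theorem.

%
\section{Separable systems and the main theorem}
%

\subsection{Cuts}\label{cuts}
In type $D$, the conventions of \cite{X} exclude a tail of length one and a weight $\lambda$ with exactly one zero. To meet them, read such a tail as an ordinary segment, and replace such a $\lambda$ by $\lambda+(1,\ldots,1)$. This does not change $I$ or $J$. It does not change the partition of ${}^IW^J$ into blocks either, because $c(w\lambda,w'\lambda)$ depends on $\lambda$ only through its stabilizer. We call the resulting data \emph{normalized}; in the other types all data are normalized. The normalized graph and its prescribed degrees depend only on $I$ and $J$.

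\begin{definition}
A \emph{cut} is a closed set $X$ such that both $X$ and its complement contain an ordinary vertex and, outside type $A$, the number of special vertices in $X$ is congruent to $\delta$ modulo $2$. The system $(\Phi,\Phi_I,\Phi_J)$ is \emph{strongly separable} if $I,J\neq\Delta$ and its normalized graph has a cut. Otherwise it is \emph{pseudo-indecomposable}. A strongly separable system of type $D$ is \emph{even} if it has a cut containing $0$.
\end{definition}

\begin{remark}
These are the notions of \cite[\S5.1 and \S7.3]{X}. Let $S$ be the set of segments in $X$, and $\overline S$ the set of values outside $X$. Then $X$ is closed exactly when the table of a weight is full on $S\times\overline S$ and empty on the complementary rectangle. Our parity condition is Xiao's condition on the last segment and the value $0$. Our condition on ordinary vertices says that $S,\overline S$ are nonempty and that $(S,\overline S)$ is not one of his four weakly separable pairs. In \cite{X} a pseudo-indecomposable category is also asked to have at least two simple modules, though the factors in \cite[Examples 1.1 and 1.4]{X} need not. We omit this requirement; a factor with one element can always be deleted from the products below.
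\end{remark}

\subsection{Pseudo-indecomposable systems}
For normalized data, let $r$ and $\overline r$ be the numbers of ordinary segments and ordinary values. Let $n_\tau$ be the length of the tail and $n_0$ the number of zeros of $\lambda$.

\begin{prop}\label{pseudo}
A pseudo-indecomposable system has two blocks if $r,\overline r\geq1$ and
\[
(n_\tau,n_0)=\begin{cases}(0,r)\ \text{or}\ (\overline r,0)&\text{in types $B,C$},\\ (\overline r+1,r+1)&\text{in type $D$}.\end{cases}
\]
They are distinguished by the parity of the number of negative entries. In all other cases there is one block.
\end{prop}

\begin{proof}
Type $A$ has been treated. If $I$ or $J$ equals $\Delta$, there is one simple module and the condition fails. So assume that there is no cut. Let $U$ be the set of ordinary vertices.

Let $K$ be a locked component, and $X$ the set of vertices reaching $K$. Both $X$ and $X\setminus K$ are closed and contain $\iota(K)$ special vertices. Since neither is a cut, $K=U$. If $R$ is locked, its complement is closed and is not a cut, so it is $\{0\}$, and $\lambda$ has no zero. By Corollary \ref{count} there are at most two blocks. There are two exactly when $U$ is a locked component and, in type $D$, $\lambda$ has a zero.

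In that case the arrows at the special vertices are $U\to\{\tau,0\}$ or $\{\tau,0\}\to U$ in types $B,C$. In type $D$ they are $\tau\to U\to0$, and then also $\tau\to0$. These patterns are the stated conditions on $(n_\tau,n_0)$. Conversely, suppose that one of them holds and $r,\overline r\geq1$. If $U$ were not strongly connected, it would have a nonempty proper subset receiving no arrow from the rest of $U$. Adding the special vertices that point to $U$ would give a cut. So $U$ is a locked component. The tail has no negative entry, so $P_U$ counts all negative entries.
\end{proof}

\subsection{The factorization}
\begin{theorem}\label{main}
The Main Theorem holds, and $\caO_\lambda^\frp$ has $2^p$ blocks with $p\leq k$.
\end{theorem}

\begin{proof}
Normalize the data. If the system is pseudo-indecomposable, take $k=1$ and $\frg_1=\frg$, and use Proposition \ref{pseudo}. Assume now that it is strongly separable.

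\smallskip
\emph{Step 1: the factors.} We choose sets of vertices as follows.
\begin{itemize}
\item In type $A$, take the nontrivial components.
\item In types $B,C$, take the locked components and the set $V_0$ of vertices that reach some special vertex and are reached from some special vertex.
\item In type $D$, name the special vertices so that $z_+\to z_-$. A cut separates them, so $z_-$ does not reach $z_+$. The system is even exactly when $z_+=0$. Take the locked components, the set $V_+$ of vertices reaching $z_+$, and the set $V_-$ of vertices reached from $z_-$.
\end{itemize}
Omit any set without ordinary vertices, and call the others $V_1,\ldots,V_k$. Each is a union of components. A nontrivial component without special vertices lies in $V_0$ exactly when $\iota=1$, in $V_+$ exactly when $\iota=0$, and in $V_-$ exactly when $\iota=2$. Hence the $V_i$ are disjoint, and together they contain every nontrivial component.

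Let $G_i$ be the subgraph induced on $V_i$ and the special vertices. For $\mu\in\tL$, let $\mu^i$ be the subsequence of entries that occupy edges of $G_i$, with its inherited segments. By the choice of $V_i$, each of its ordinary segments sends an arrow within $G_i$, and each of its ordinary values receives one. So $G_i$ is the graph belonging to $\mu^i$. Every edge of $G_i$ either lies in a component contained in $V_i$ or joins different components of $G$. By Lemma \ref{reach}, the segment lengths of $\mu^i$ and the multiplicities of its values depend only on $I,J$.

Let $\frg_i\subset\frg$ be a coordinate subalgebra of the same classical type, whose rank is the length of $\mu^i$. The segments of $\mu^i$ define $I^i$. Its values, listed with multiplicity in decreasing order, form a dominant weight $\lambda^i$, which defines $J^i$. Then $\mu^i$ lies in the corresponding set $\tL_i$.

\smallskip
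\emph{Step 2: weights and blocks.} The nontrivial components of $G_i$ are those of $G$ contained in $V_i$. By the observation after Lemma \ref{reach}, restriction of orientations is a bijection $\caX\to\prod_i\caX_i$. The two-element fibres of Lemma \ref{fibre} occur only for an even system with nonempty tail, and then over every orientation. In that case the whole tail goes to the factor $V_-$, and the other factors have empty tails. Hence
\begin{equation}\label{product}
\tL\longrightarrow\tL_1\times\cdots\times\tL_k,\qquad\mu\longmapsto(\mu^1,\ldots,\mu^k)
\end{equation}
is a bijection. The numbers $\iota(K)$ are the same in $G$ and $G_i$. The set $R$ is locked exactly in the case just mentioned, where it equals $V_-$. So the locked sets of $G$ are those of the $G_i$ taken together, with the same parities. Theorem \ref{blocks} gives (2). Each locked set is one of the $V_i$, so $p\leq k$ by Corollary \ref{count}.

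In types $A,B,C$, \eqref{product} is the bijection required in (1). The same holds in type $D$ when $\tau\to0$, because $\mu$ and every $\mu^i$ then contain a zero. For the even case, note that $\overline{{}^IW^J}$ is one copy of $\tL$ if $\lambda$ has no zero, and two copies otherwise, and likewise for the factors. The zeros of $\mu$, if there are any, all go to the single factor $V_+$. So \eqref{product} gives the bijection of barred sets.

\smallskip
\emph{Step 3: the factors are pseudo-indecomposable.} No $G_i$ has a cut. If $V_i$ is a single component, a closed set cannot split it. For $V_0$, a closed set containing both special vertices contains everything, and one containing neither is empty. In type $D$ a cut must contain $z_+$ and omit $z_-$. For $V_+$ it would then contain every ordinary vertex, and for $V_-$ none.

This finishes the proof for the normalized factors. For an even system, the tail and the zeros each go to one factor, so all factors are normalized. Consider finally a factor of type $D$ with $\tau\to0$ which is not normalized. Either its tail is $(0)$, or the zero in its tail is its only zero. These cannot both hold, since any further entry would give a path $0\to s\to a\to\tau$.

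In the first case, normalizing turns the tail into an ordinary segment $t$, and $a\to t\to0\to\tau$ for every ordinary value $a$. A cut would contain $0$, hence all values, and hence all ordinary segments. In the second case, normalizing turns the zero into an ordinary value $b$, and $0\to\tau\to b\to s$ for every ordinary segment $s$. A cut would omit $\tau$, hence all segments, and hence all ordinary values. So the normalized graph has no cut in either case.
\end{proof}

\end{document}
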